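\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\error}{error}
\DeclareMathOperator{\cover}{cover}

\title{Query strategies for priced information: the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the priced information problem of Charikar et al., each coordinate of an unknown input has a price, and a given function $f:\zo^n\to\{\pm1\}$ must be evaluated as cheaply as possible. Let $\opt$ be the least expected cost of a strategy with error $\eps$ on uniformly random inputs. Blanc, Lange, and Tan gave an efficient strategy with error $O(\eps)$ and expected cost $\opt\cdot\Inf(f)/\eps^2$, where $\Inf(f)$ is the total influence.

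We improve the approximation ratio to $O(\Inf(f)/\eps)$ and prove that the exponent is optimal. Unless $\mathsf{NP}$ has randomized quasipolynomial-time algorithms, no efficient strategy achieves ratio $(\Inf(f)/\eps)^{1-\gamma}$ for any constant $\gamma>0$, even for unit prices and explicitly given DNF formulas.

We also prove bounds that do not involve influence. We obtain ratio $O_\eps(n^{3/5})$ for every function and all prices. For intersections of $k$ halfspaces we obtain $O_\eps(\log^2k)$, where the previous ratio was $O_\eps(\sqrt{n\log k})$.
\end{abstract}

\section{Introduction}

Charikar, Fagin, Guruswami, Kleinberg, Raghavan, and Sahai~\cite{CFGKRS00} asked how to evaluate a function when its input has to be bought one bit at a time. We study the formulation of Blanc, Lange, and Tan~\cite{BLT21}. An instance consists of a function $f:\zo^n\to\{\pm1\}$ and positive integer costs $c_1,\dots,c_n$. A \emph{strategy} $\cS$ adaptively queries a uniformly random input $x$, pays $c_i$ to see $x_i$, and outputs a guess $\cS(x)\in\{\pm1\}$. It may be randomized. We measure it in three ways.

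\begin{itemize}
\item[$\circ$] \emph{Accuracy.} It is an \emph{$\eps$-error strategy} if $\error_f(\cS):=\Pr[\cS(x)\ne f(x)]\le\eps$.
\item[$\circ$] \emph{Running time.} It is \emph{efficient} if, with blackbox access to $f$, it runs in time polynomial in $n$, the bit length of $c$, and the inverse of the accuracy parameter. We allow a preprocessing phase that makes no queries to $x$ and succeeds with probability at least $1-2^{-n}$.
\item[$\circ$] \emph{Cost.} Its expected cost $\Delta_c(\cS)$ is compared with $\opt=\opt(f,c,\eps)$, the least expected cost of any $\eps$-error strategy, efficient or not. We call $\Delta_c(\cS)/\opt$ its \emph{ratio}.
\end{itemize}

The main theorem of~\cite{BLT21} gives error $O(\eps)$ and ratio $\Inf(f)/\eps^2$. To our knowledge, this has remained the best guarantee for general functions and costs.

\paragraph{This work: A better ratio and a nearly matching lower bound.}
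Our main theorem is stated in terms of total influence $\Inf(f)$ and noise sensitivity $\NS_\theta(f)$, both defined below.

\begin{theorem}[Main result]\label{thm:main}
Let $f:\zo^n\to\{\pm1\}$, let $c$ be a cost vector, and let $\eps\in[0,\frac12)$ and $\eta\in(0,\frac12)$. Let $\theta\in(0,1]$ be a given noise rate with $\NS_\theta(f)\le\eta/4$. There is an efficient $(\eps+\eta)$-error strategy for $f$, with accuracy parameter $\eta$, whose expected cost is
\[
O(\opt)\cdot\min\left\{\frac{\Inf(f)}{\eta},\ \ \frac{1+\eps/\eta}{\theta^2},\ \ \frac{n^{3/5}}{\eta^4}\right\}.
\]
For unit costs, there is also one with expected cost $O(\opt^{5/2}/\eta^7)$.
\end{theorem}

With $\eta=\eps$, the first bound gives error $2\eps$ and ratio $O(\Inf(f)/\eps)$. Theorem~\ref{thm:hard} below shows that neither the exponent of $\Inf(f)$ nor that of $1/\eps$ can be lowered.

\subsection{Background and motivation}

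\begin{definition}[Influence and noise sensitivity]
Let $x^{\oplus i}$ be $x$ with coordinate $i$ flipped. Put $\Inf_i(f):=\Pr[f(x)\ne f(x^{\oplus i})]$ and $\Inf(f):=\sum_i\Inf_i(f)$. Put $\NS_\theta(f):=\Pr[f(x)\ne f(x')]$, where $x'$ is a \emph{$\theta$-noisy copy} of $x$, obtained by resampling each coordinate independently with probability $\theta$.
\end{definition}

The strategy of~\cite{BLT21} always queries a coordinate maximizing $\Inf_i(f)/c_i$. Its analysis tracks the influence that remains. The progress made at a restriction is bounded below by a quotient, whose denominator is the cost of the optimal strategy on that restriction. To average these quotients, \cite{BLT21} truncates the optimal strategy at cost $\opt/\eps$, which loses a factor of $1/\eps$.

We instead track \emph{the amount that the optimal strategy still has to pay}. If that strategy queries $x_i$ with probability $\delta_i$, then buying $x_i$ lowers this amount by $c_i\delta_i$ in expectation. Suppose we buy each $x_i$ at a rate of $p_i/c_i$. We then spend at rate $\sum_ip_i$ and make progress at rate $\sum_i\delta_ip_i$. The prices cancel, and both rates can be averaged over restrictions without loss. What remains is to find scores $p_i$ that correlate with the unknown $\delta_i$.

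\subsection{Our results}

\paragraph{Our strategy.}
A \emph{score} is an efficient procedure that takes the answers $\alpha$ seen so far and a coordinate $i$, and tosses a coin of some bias $p_i(\alpha)$. Every bound in Theorem~\ref{thm:main} comes from the strategy in Figure~\ref{fig:strategy}. For the first bound, $p_i(\alpha)$ is the influence of $x_i$ on the restricted function $f_\alpha$. For the others, it is a noise-attenuated influence. The budget $B$ is a guess for $\opt$, found in Section~\ref{sec:budget}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
Strategy $\cS_B$, for a score $p$, a parameter $\Gamma\in(0,1]$, and a budget $B\ge0$:
\begin{enumerate}
\item Query every coordinate with $c_i\le B/n$.
\item Repeat for $\lceil2n^2/\Gamma\rceil$ rounds: choose $i\in[n]$ uniformly, and if $x_i$ is still unknown, query it with probability $p_i(\alpha)\cdot B/(nc_i)$.
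\item Evaluate $f_\alpha$ at $\lceil64/\eta^2\rceil$ random points and output the majority value.
\end{enumerate}
\end{minipage}}
\caption{The strategy. Throughout, $\alpha$ records all answers received so far.}
\label{fig:strategy}
\end{figure}

\paragraph{The optimality of our guarantee.}
Our lower bound applies to every polynomial-time strategy, including those that inspect a representation of $f$.

\begin{theorem}[The exponent is optimal]\label{thm:hard}
Assume $\mathsf{NP}\not\subseteq\mathsf{BPTIME}(2^{\mathrm{polylog}(n)})$. Fix $\gamma\in(0,1)$, $C\ge1$, and $0<\eps\le1/(200C)$, and consider unit costs. No polynomial-time randomized algorithm, given a DNF formula $f$, implements a $C\eps$-error strategy with ratio
\[
O\big((\Inf(f)/\eps)^{1-\gamma}\big).
\]
The same holds for ratio $O((\log k)^{1-\gamma})$, where $k\ge2$ is the number of terms. If $\eps$ is part of the input and time $\mathrm{poly}(1/\eps)$ is allowed, then ratio $O(\eps^{-(1-\gamma)})$ is impossible even when $\Inf(f)\le1$.
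\end{theorem}

Thus the best ratio expressible in terms of $\Inf(f)/\eps$ is $(\Inf(f)/\eps)^{1-o(1)}$. We do not determine the lower-order factor, and in particular we leave open whether ratio $o_\eps(\Inf(f))$ is achievable. Since $\NS_\theta(f)\le\theta\Inf(f)/2$, our theorems place the best exponent of $1/\theta$ between $1$ and $2$. We do not know whether the exponents $3/5$ and $5/2$ are optimal.

\subsection{Example applications and comparison with prior work}

We take $\eta=\eps$ here, so all strategies have error $2\eps$. Standard influence bounds~\cite{Bop97,OD14} give the following, each a factor of $1/\eps$ better than in~\cite{BLT21}.

\begin{corollary}[Circuits and monotone functions]
Ratio $O(\log k)/\eps$ is achievable for $k$-term DNF formulas, $O(\log k)^{d-1}/\eps$ for circuits of size $k$ and depth $d$, and $O(\sqrt n/\eps)$ for monotone functions.
\end{corollary}

For DNF formulas the exponent of $\log k$ is optimal by Theorem~\ref{thm:hard}. The gains are much larger for geometric classes, which have high influence but low noise sensitivity. Kane~\cite{Kan14a} showed that an intersection of $k\ge2$ halfspaces has $\NS_\theta(f)=O(\sqrt{\theta\log k})$.

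\begin{corollary}[Intersections of halfspaces]
Ratio $O((\log k)^2/\eps^4)$ is achievable for intersections of $k$ halfspaces.
\end{corollary}

The ratio in~\cite{BLT21} is $O(\sqrt{n\log k}/\eps^2)$. The negation of a $k$-term DNF formula is an intersection of $k$ halfspaces, so Theorem~\ref{thm:hard} rules out $(\log k)^{1-\gamma}$. Next, degree-$d$ polynomial threshold functions have $\NS_\theta(f)=O_d(\theta^{1/3})$~\cite{Kan14b}.

\begin{corollary}[Polynomial threshold functions]
For fixed $d$ and $\eps$, a constant ratio is achievable for degree-$d$ polynomial threshold functions.
\end{corollary}

\subsection{Other models for querying priced information}

The model of~\cite{CFGKRS00} compares a strategy with the cheapest certificate for each input. The stochastic models of~\cite{KKM05,DHK14,AHKU17} use expected cost, but require zero error and treat particular function classes. Their guarantees are incomparable with ours. Known hardness results for minimizing or properly learning decision trees~\cite{Sie08,KST23,KST24} concern tree size, under exact computation or a distribution chosen by the reduction. Theorem~\ref{thm:hard} concerns expected depth, with constant error under the uniform distribution.

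\subsection{Relation to \cite{BLT21} and subsequent work}

Blanc, Lange, and Tan, building on~\cite{BLT20}, already obtain the factor $\Inf(f)/\eps$ against the optimal \emph{worst-case} cost. They show that their greedy strategy can have ratio $\tilde\Omega_\eps(\Inf(f))$. They also show that a blackbox strategy with ratio $o_\eps(\Inf(f))$ would properly learn decision trees in time $n^{o(\log n)}$. Such a learner has since been found~\cite{BLQT22}, so this implication is no longer evidence of hardness. Finally, they propose exploiting a representation of $f$. Theorem~\ref{thm:hard} shows that a DNF representation does not improve the exponent.

Noise-attenuated influences were used as splitting criteria in~\cite{BGLT20,BLT22}. For unit costs and $f$ that is $\eps$-close to a size-$s$ tree, \cite{BLT22} achieves depth $O((\log s)^3/\eta^3)$ and error $O(\eps)+\eta$. In that setting $\opt\le\log s$. For expected cost, Theorem~\ref{thm:main} therefore lowers the exponent from $3$ to $5/2$, with a worse dependence on $\eta$ and a larger running time. The work~\cite{MGBH26} extends the greedy analysis to product distributions, for unit costs and a zero-error benchmark.

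We use several ideas from elsewhere. Sampling inversely to price goes back at least to Pitt's vertex cover algorithm~\cite{Pit85}. Like~\cite{BLT21}, we rely on the OSSS inequality~\cite{OSSS05}. Lemma~\ref{lem:fourier} combines it with a weighted variant of the level-by-level argument of Schramm and Steif~\cite{SS10}. Our lower bound starts from a PCP of Minzer and Zheng~\cite{MZ25}, and uses the standard devices of list decoding, product amplification, and hiding information in parities.

\section{Preliminaries}

We write $\err(f):=\min_{b\in\{\pm1\}}\Pr[f(x)\ne b]$, and recall that $\err(f)\le\Inf(f)$. We use the Fourier expansion $f=\sum_S\hat f(S)\chi_S$ as in~\cite{OD14}. Given $\theta$, put $\rho:=1-\theta$, and let
\[
\tilde f:=\sum_S\rho^{|S|}\hat f(S)\chi_S,\qquad
\Inf^\theta_i(f):=\sum_{S\ni i}\rho^{|S|-1}\hat f(S)^2.
\]
Thus $\tilde f(x)$ is the mean of $f$ on a $\theta$-noisy copy of $x$. For $\pm1$-valued $f$,
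\begin{equation}\label{eq:ns}
\E|f-\tilde f|=2\NS_\theta(f)=\sum_S(1-\rho^{|S|})\hat f(S)^2\ \ge\ \theta\sum_i\Inf_i^\theta(f),
\end{equation}
where the inequality uses $1-\rho^j\ge\theta j\rho^{j-1}$.

\subsection{Properties of strategies}

No strategy queries a coordinate twice. Let $\delta_i(\cT)$ be the probability that $\cT$ queries $x_i$, so that $\Delta_c(\cT)=\sum_ic_i\delta_i(\cT)$. Since $\E[\cT f]=1-2\error_f(\cT)$ and $|\E f|=1-2\err(f)$,
\begin{equation}\label{eq:cov}
2\big(\err(f)-\error_f(\cT)\big)\le\Cov(\cT,f).
\end{equation}

For a restriction $\alpha$, we view $f_\alpha$ as a function on $\zo^n$ that ignores the fixed coordinates. The strategy $\cT_\alpha$ runs $\cT$, but takes the fixed coordinates from $\alpha$ instead of querying them. A \emph{transcript} is the random restriction produced by running some strategy on a uniform input. Conditioned on the transcript, the other coordinates are uniform.

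\begin{fact}\label{fact:avg}
For every transcript $\alpha$ and strategy $\cT$, we have $\E[\error_{f_\alpha}(\cT_\alpha)]=\error_f(\cT)$ and $\E[\delta_i(\cT_\alpha)]\le\delta_i(\cT)$. Moreover, $\E[Q(f_\alpha)]\le Q(f)$ for each $Q\in\{\err,\Inf,\NS_\theta\}$.
\end{fact}

\begin{proof}
The first two statements follow by conditioning on $\alpha$. For the last it suffices to consider one query, to $x_i$. The quantity $\err(f)$ is concave in $\E f$. The other two have the form $\sum_Sa(|S|)\hat f(S)^2$ with $a$ nondecreasing, and averaging over the answer replaces $|S|$ by $|S\setminus\{i\}|$.
\end{proof}

\section{Warmup}\label{sec:warmup}

We first analyze Figure~\ref{fig:strategy} for a general score, and deduce the influence bound when $\opt$ is known. Fix an $\eps$-error strategy $\cT$ with $\Delta_c(\cT)=\opt$. We want a score that satisfies two conditions for every transcript $\alpha$:
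\begin{align}
&\E\sum_ip_i(\alpha)\le\Lambda;\tag{S1}\label{S1}\\
&\text{if }\E[\err(f_\alpha)]>\eps+\eta/2,\text{ then }\E\sum_i\delta_i(\cT_\alpha)\,p_i(\alpha)\ge\Gamma.\tag{S2}\label{S2}
\end{align}

\begin{lemma}[Expected cost of $\cS_B$]\label{lem:cost}
If \eqref{S1} holds, then $\Delta_c(\cS_B)\le B(1+3\Lambda/\Gamma)$.
\end{lemma}

\begin{proof}
Step 1 costs at most $B$. Each round costs at most $(B/n^2)\E\sum_ip_i(\alpha)\le B\Lambda/n^2$ in expectation, and there are at most $3n^2/\Gamma$ rounds.
\end{proof}

\begin{lemma}[Accuracy of $\cS_B$]\label{lem:acc}
If \eqref{S2} holds, $B>0$, and $B\ge\opt$, then $\error_f(\cS_B)\le\eps+5\eta/8$.
\end{lemma}

\begin{proof}
Consider the potential $\Psi(\alpha):=\sum_jc_j\delta_j(\cT_\alpha)$, which is nonnegative and starts at $\opt$. For an unqueried coordinate $j$, the number $\delta_j(\cT_\alpha)$ is the probability that $\cT$ queries $x_j$, conditioned on $x$ being consistent with $\alpha$. Querying $x_i$ therefore sets $\delta_i$ to zero and preserves every other $\delta_j$ in expectation. Hence Step 1 does not increase $\E\Psi$, and a round that starts from transcript $\alpha$ decreases $\E\Psi$ by
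\[
\E\sum_i\frac1n\cdot\frac{p_i(\alpha)B}{nc_i}\cdot c_i\delta_i(\cT_\alpha)=\frac B{n^2}\E\sum_i\delta_i(\cT_\alpha)\,p_i(\alpha).
\]
Suppose that $\E[\err(f_\alpha)]>\eps+\eta/2$ after the last round. By Fact~\ref{fact:avg}, this also holds before every round. Then \eqref{S2} gives a total decrease of at least $2B>\opt$, which is impossible.

It remains to account for Step 3. If the sample mean $Z$ leads to the wrong sign, the additional error is $|\E f_\alpha|\le|Z-\E f_\alpha|$. The expectation of the last quantity is at most $\eta/8$.
\end{proof}

Now take $p_i(\alpha):=\Inf_i(f_\alpha)$, a coin that can be tossed with two evaluations of $f$. By Fact~\ref{fact:avg}, \eqref{S1} holds with $\Lambda=\Inf(f)$. The two-function OSSS inequality~\cite{OSSS05}, which also follows from Lemma~\ref{lem:fourier}(a) below, states that
\[
\Cov(\cT,f)\le\sum_i\delta_i(\cT)\Inf_i(f)
\]
for all strategies and all $\pm1$-valued functions. Apply it and \eqref{eq:cov} to $\cT_\alpha$ and $f_\alpha$, and average over $\alpha$. This gives \eqref{S2} with $\Gamma=\eta$, so $\Lambda/\Gamma=\Inf(f)/\eta$.

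\section{Proof of Theorem~\ref{thm:main}}

For the other bounds we need a substitute for the OSSS inequality that involves $\Inf_i^\theta$. A two-function inequality for squared distances, claimed in~\cite{OSSS05}, is now known to be false; see the discussion in~\cite{BLT22}. We prove what we need directly.

\subsection{Two inequalities for noisy influences}

In this subsection $T$ is a deterministic decision tree with $\pm1$ outputs. We abbreviate
\[
\delta_i:=\delta_i(T),\qquad\delta(S):=\sum_{i\in S}\delta_i,\qquad d:=\sum_i\delta_i,\qquad P:=\sum_i\delta_i\Inf_i^\theta(f).
\]
For a node $v$, let $|v|$ be its depth and $T_v$ the function computed by its subtree. If $v$ is internal, let $i(v)$ be its query. For $g:\zo^n\to\mathbb R$ define
\[
G_i(g):=\sum_{v:\,i(v)=i}2^{-|v|}\sum_{S\ni i}\widehat{T_v}(S)\,\hat g(S).
\]

\begin{lemma}\label{lem:fourier}
We have $\Cov(T,g)=\sum_iG_i(g)$. Moreover:
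\begin{enumerate}
\item[(a)] $G_i(g)\le\frac12\delta_i\E|g(x)-g(x^{\oplus i})|$ for every $i$.
\item[(b)] For every $A\subseteq[n]$,
\[
\sum_{i\in A}G_i(g)\le\sqrt{\Var(T)}\ \sum_{j\ge1}\Big(\sum_{S:\,|S\cap A|=j}\delta(S)\,\hat g(S)^2\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $S\ne\emptyset$, and compute $\E[T\chi_S]$ by conditioning on the first node that queries a member of $S$. Such a node $v$ contributes $2^{-|v|}\widehat{T_v}(S)$, and paths that avoid $S$ contribute zero. Every later node has $\widehat{T_v}(S)=0$, because $T_v$ ignores the coordinates queried above $v$. Hence
\[
\hat T(S)=\sum_{v:\,i(v)\in S}2^{-|v|}\widehat{T_v}(S).
\]
Multiplying by $\hat g(S)$ and summing over $S$ proves the identity.

For (a), the inner sum in $G_i(g)$ equals $\frac12\E[T_v(x)(g(x)-g(x^{\oplus i}))]$, and $|T_v|=1$.

For (b), fix $j\ge1$. Let $\mathcal P_j$ be the set of pairs $(v,S)$ with $i(v)\in S\cap A$ and $|S\cap A|=j$. Put $W(v):=\sum_{|S\cap A|\ge j}\widehat{T_v}(S)^2$. If $v$ queries $i$, its children have Fourier coefficients $\widehat{T_v}(S)\pm\widehat{T_v}(S\cup\{i\})$ for $S\not\ni i$. So $W(v)$ exceeds the average of $W$ over its children by exactly $\sum_{S:(v,S)\in\mathcal P_j}\widehat{T_v}(S)^2$. Since $W$ vanishes at leaves, telescoping gives
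\[
\sum_{(v,S)\in\mathcal P_j}2^{-|v|}\widehat{T_v}(S)^2=W(\mathrm{root})\le\Var(T).
\]
Also $\sum_{(v,S)\in\mathcal P_j}2^{-|v|}\hat g(S)^2\le\sum_{|S\cap A|=j}\delta(S)\hat g(S)^2$. Apply Cauchy--Schwarz over $\mathcal P_j$ and sum over $j$.
\end{proof}

\begin{lemma}\label{lem:noisy}
Let $f:\zo^n\to\{\pm1\}$, and write $e:=\err(f)$ and $e':=\error_f(T)$. For all $\theta\in(0,1]$ and $\lambda>0$,
\begin{align}
e-e'&\le\NS_\theta(f)+\sqrt{(e+e')P/\theta},\label{eq:stable}\\
2(e-e')&\le\theta d+\sqrt{\theta d}+(\lambda\sqrt\theta)^{-1/2}+\sqrt{\lambda P}.\label{eq:general}
\end{align}
\end{lemma}

\begin{proof}
Both parts use $\sum_S\rho^{|S|}\delta(S)\hat f(S)^2\le P$.

\emph{Proof of \eqref{eq:stable}.} Lemma~\ref{lem:fourier}(b) with $A=[n]$, followed by Cauchy--Schwarz and $\sum_{j\ge1}\rho^j\le1/\theta$, gives
\[
\Cov(T,\tilde f)\le\sqrt{\Var(T)}\sum_{j\ge1}\rho^{j}\Big(\sum_{|S|=j}\delta(S)\hat f(S)^2\Big)^{1/2}\le\sqrt{\Var(T)\,P/\theta}.
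\]
The tree is $(e+e')$-close to a constant, so $\Var(T)\le4(e+e')$. Since $f-\tilde f$ has mean zero, \eqref{eq:ns} gives $\Cov(T,f-\tilde f)\le2\NS_\theta(f)$. Add the two bounds and use \eqref{eq:cov}.

\emph{Proof of \eqref{eq:general}.} We first show that $T$ has little Fourier weight on nonempty sets with small $\delta(S)$. Let
\[
u_S:=\exp(-\lambda\delta(S)),\qquad g:=\sum_Su_S\hat T(S)\chi_S,\qquad Q:=\Cov(T,g)=\sum_{S\ne\emptyset}u_S\hat T(S)^2.
\]
The function $g$ is the mean of $T$ after each coordinate $i$ is resampled with probability $1-\exp(-\lambda\delta_i)$. It is thus an average of shifts of $T$, and $\frac12\E|g(x)-g(x^{\oplus i})|\le\Inf_i(T)\le\delta_i$. Take $A:=\{i:\delta_i\ge\theta\}$. By Lemma~\ref{lem:fourier}(a),
\[
\sum_{i\notin A}G_i(g)\le\sum_{i\notin A}\delta_i^2\le\theta d.
\]
If $|S\cap A|=j$, then $\delta(S)u_S\le1/\lambda$ and $u_S\le\exp(-\lambda\theta j)$. By Lemma~\ref{lem:fourier}(b), Cauchy--Schwarz, and Parseval,
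\[
\sum_{i\in A}G_i(g)\le\sum_{j\ge1}\Big(\frac{\exp(-\lambda\theta j)}{\lambda}\sum_{|S\cap A|=j}\hat T(S)^2\Big)^{1/2}
\le\Big(\sum_{j\ge1}\frac{\exp(-\lambda\theta j)}\lambda\Big)^{1/2}\le\frac1{\lambda\sqrt\theta}.
\]
Therefore $Q\le\theta d+1/(\lambda\sqrt\theta)$. Now write
\[
\Cov(T,f)=\E[f\cdot(T-\tilde T)]+\sum_{S\ne\emptyset}\rho^{|S|}u_S\hat f(S)\hat T(S)+\sum_{S\ne\emptyset}\rho^{|S|}(1-u_S)\hat f(S)\hat T(S).
\]
Noise changes the output of $T$ only if it flips a queried coordinate, so the first term is at most $2\NS_\theta(T)\le\theta d$. By Cauchy--Schwarz, the second is at most $\sqrt Q$. The third is at most $\sqrt{\lambda P}$, by Cauchy--Schwarz and $(1-u_S)^2\le\lambda\delta(S)$. Again \eqref{eq:cov} finishes the proof.
\end{proof}

\subsection{The scores}\label{sec:scores}

Let $D_if:=(f_{x_i=0}-f_{x_i=1})/2$. Then $\Inf_i^\theta(f)=\E[D_if(x)D_if(x')]$, where $x'$ is a $\theta$-noisy copy of $x$. Given $\zeta\in(0,1]$, let $Z$ be the mean of $\lceil\zeta^{-2}\rceil$ samples of this product for $f_\alpha$, and toss a coin of bias $\max\{Z,\zeta\}$. Since $\E|Z-\E Z|\le\zeta$, this defines a score with
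\[
\max\{\Inf_i^\theta(f_\alpha),\zeta\}\le p_i(\alpha)\le\Inf_i^\theta(f_\alpha)+2\zeta.
\]
By \eqref{eq:ns} and Fact~\ref{fact:avg}, it satisfies \eqref{S1} with
\[
\Lambda=2\NS_\theta(f)/\theta+2n\zeta\le1/\theta+2n\zeta.
\]

To verify \eqref{S2}, fix a transcript $\alpha$ with $a:=\E[\err(f_\alpha)]-\eps>\eta/2$. Put
\[
\bar d:=\E\sum_i\delta_i(\cT_\alpha),\qquad\bar P:=\E\sum_i\delta_i(\cT_\alpha)\Inf_i^\theta(f_\alpha).
\]
It suffices to show that $\max\{\bar P,\zeta\bar d\}\ge\Gamma$. The right-hand sides of \eqref{eq:stable} and \eqref{eq:general} are jointly concave in $(e,e',\NS_\theta(f),d,P)$. We may therefore apply them to $f_\alpha$ and $\cT_\alpha$ with the coins of $\cT$ fixed, and then average over the coins and $\alpha$.

\paragraph{The noise sensitivity bound.}
Since $\NS_\theta(f)\le\theta n/2$ always holds, we may assume $\theta\ge\eta/(2n)$. Take $\zeta:=\eta/(4n)$, so that $\Lambda\le\eta/\theta$. Averaging \eqref{eq:stable} gives $a/2\le a-\eta/4\le\sqrt{(a+2\eps)\bar P/\theta}$. Hence
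\[
\bar P\ge\frac{\theta a^2}{4(a+2\eps)}\ge\frac{\theta\eta^2}{32(\eps+\eta)}=:\Gamma,\qquad\text{and}\qquad\frac\Lambda\Gamma\le\frac{32(1+\eps/\eta)}{\theta^2}.
\]

\paragraph{The bound for all functions.}
Here we choose $\theta$ ourselves, with no assumption on $\NS_\theta(f)$. Set $\lambda:=16/(\eta^2\sqrt\theta)$ and $\Gamma:=\eta^2/(16\lambda)$. Averaging \eqref{eq:general} gives $\eta<\theta\bar d+(\theta\bar d)^{1/2}+\eta/4+(\lambda\bar P)^{1/2}$. It follows that
\begin{equation}\label{eq:dichotomy}
\theta\bar d\ge\eta^2/16\qquad\text{or}\qquad\bar P\ge\Gamma.
\end{equation}
Thus \eqref{S2} holds for $\zeta:=\theta/\lambda$, and
\[
\Lambda/\Gamma=O\big(\theta^{-3/2}/\eta^4+n\theta/\eta^2\big).
\]
For $\theta:=n^{-2/5}$ this is $O(n^{3/5}/\eta^4)$.

\paragraph{The bound for unit costs.}
For a budget $B\ge\eta/2$, take $\theta:=\eta^2/(32B)$ and $\zeta:=1/n$, and define $\lambda$ and $\Gamma$ as in the previous paragraph. Then $\Lambda/\Gamma=O(\theta^{-3/2}/\eta^4)=O(B^{3/2}/\eta^7)$. If $B\ge\opt$, then $\bar d\le\opt\le B$ by Fact~\ref{fact:avg}. This excludes the first alternative in \eqref{eq:dichotomy}, so \eqref{S2} holds.

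\subsection{An algorithm for computing the budget}\label{sec:budget}

Try $B=0,\frac\eta2,\eta,2\eta,\dots$, up to the first value exceeding $\sum_ic_i$. For each, estimate $\error_f(\cS_B)$ to within $\eta/8$ by simulation on random inputs. Accept the first budget whose estimate is at most $\eps+3\eta/4$. This takes polynomial time and makes no queries to the actual input. By Hoeffding's inequality, all estimates are accurate with the required probability, and then the accepted strategy has error below $\eps+\eta$.

If $\err(f)\le\eps+\eta/2$, then $B=0$ is accepted, and $\cS_0$ makes no queries. Otherwise $\cT$ must make a query with probability at least $\eta/2$, so $\opt\ge\eta/2$. Lemma~\ref{lem:acc} then shows that the accepted budget is at most $2\,\opt$. By Lemma~\ref{lem:cost}, the cost is at most $2\,\opt\,(1+3\Lambda/\Gamma)$. In this case $\Inf(f)\ge\err(f)>\eta/2$, so each ratio in Theorem~\ref{thm:main} is $\Omega(1)$ and absorbs the additive $1$.

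Sections~\ref{sec:warmup} and~\ref{sec:scores} now give all four bounds. To attain the minimum of the first three, estimate $\Inf(f)$ to within $\eta$ and use the score with the smallest estimated bound. This proves Theorem~\ref{thm:main}.\qed

\section{Lower bound: proof of Theorem~\ref{thm:hard}}

Our hard function is an {\sc Or} of rare events, each asserting that many disjoint parity tests all pass. Nothing can be learned about one such event without touching every symbol of one of its tests. Evaluation therefore becomes a covering problem. The influence is governed by the number of tests in an event, so we need a covering problem whose hardness gap is almost that number.

\begin{definition}
A \emph{$(w,s)$-system} consists of a ground set $V$ and a set $\cK$ of \emph{bundles}. A bundle is a set of $w$ pairwise disjoint $s$-element subsets of $V$, called \emph{tests}. Its \emph{support} is the union of its tests. A set $U\subseteq V$ \emph{covers} a bundle if it contains one of its tests. We write $\cover(U)$ for the fraction of bundles that $U$ covers.
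\end{definition}

\subsection{A hard covering problem}

A \emph{regular $t$-partite CSP} has $t$ disjoint parts of $N$ variables each, over the alphabet $[R]$. Each constraint involves one variable from each part, and all variables have the same degree. Its \emph{value} is the largest fraction of constraints that one assignment satisfies.

\begin{theorem}[{Minzer and Zheng~\cite[Theorem 6.5]{MZ25}}]\label{thm:MZ}
For every $t\ge2$, every $\xi>0$, and all sufficiently large $R$, it is $\mathsf{NP}$-hard to distinguish regular $t$-partite CSPs of value at least $1-\xi$ from those of value at most $R^{-(1-\xi)(t-1)}$.
\end{theorem}

Fix a constant $t\ge14$ and a constant $R$ that is sufficiently large in terms of $t$. Let $\varphi$ be a 3SAT formula of sufficiently large size $m$. Our reductions may stop early if they have verified that $\varphi$ is satisfiable, and the next two lemmas describe their output otherwise.

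\begin{lemma}\label{lem:base}
In polynomial time one can construct from $\varphi$ an integer $N\ge m$ and an $(R+1,t+1)$-system such that:
\begin{enumerate}
\item[(a)] Every bundle has a test that belongs to no other bundle. The supports of two independent random bundles meet with probability $O(1/N)$.
\item[(b)] If $\varphi$ is satisfiable, some $H$ of size $(t+1)N$ has $\cover(H)\ge R^{-2/t}$.
\item[(c)] If $\varphi$ is unsatisfiable, every $U$ has $\cover(U)\le|U|/\beta$, where $\beta:=NR^{1-4/t}$.
\end{enumerate}
\end{lemma}

It matters that (c) has no additive error term, because we will take powers of the system. The set $\mathbb Z_N$ in the construction serves to remove that term.

\begin{proof}
Apply Theorem~\ref{thm:MZ} with $\xi=1/t^2$. The value is at least $3/4$ if $\varphi$ is satisfiable, and at most $R^{-(t-1)+1/t}$ if not. By taking disjoint copies, assume $N\ge m\ge R$.

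\emph{Making the satisfying tuples disjoint.} For a constraint $\psi$ on $(u_1,\dots,u_t)$, let $M_\psi(j,a)$ be the number of its satisfying tuples whose $j$th entry is $a$. For each $j$, compute the maximum of $\E_\psi M_\psi(j,\sigma(u_j))$ over assignments $\sigma$ to part $j$. This is easy, since each variable can be optimized separately. Assigning the other parts at random shows that the value is at least this maximum divided by $R^{t-1}$. So if a maximum exceeds $R^{1/t}$, then $\varphi$ is satisfiable and we stop.

Otherwise put $D:=4tR^{1/t}$. In each constraint, \emph{keep} a satisfying tuple $(a_1,\dots,a_t)$ if $M_\psi(j,a_j)\le D$ for all $j$. A kept tuple shares an entry with at most $t(D-1)$ others. We can therefore greedily color the kept tuples with $L:=\lceil tD\rceil$ colors, so that tuples of the same color differ in every position. A color class has at most $R$ tuples.

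\emph{The system.} The ground set consists of all variable--label pairs $(u,a)$, a copy of $\mathbb Z_N$, and padding elements. There is one bundle for each constraint, each color, and each shift $z\in\mathbb Z_N$. In this bundle, the $i$th tuple of the color class gives the test
\[
\{(u_1,a_1),\dots,(u_t,a_t),\ z+i\}.
\]
Add tests made of $t+1$ fresh padding elements until the bundle has $R+1$ tests. There are at least $N^2\ge NR$ bundles.

\emph{Proof of (a).} Every bundle has a padding test. Supports have constant size, and each element lies in at most an $R/N$ fraction of them.

\emph{Proof of (b).} Let $\sigma$ satisfy at least $3/4$ of the constraints. By Markov's inequality and a union bound over $j$, it gives a kept tuple in at least half of the constraints. Hence $H:=\{(u,\sigma(u))\}_u\cup\mathbb Z_N$ has $\cover(H)\ge1/(2L)\ge R^{-2/t}$.

\emph{Proof of (c).} Fix $U$. Call a variable $u$ \emph{heavy} if its list $\{a:(u,a)\in U\}$ has more than $R^{1-3/t}$ labels. Bundles covered through a padding test form at most a $|U|/(NR)$ fraction. By regularity, bundles whose constraint has a heavy variable form at most a $|U|/(NR^{1-3/t})$ fraction.

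For a constraint $\psi$ with no heavy variable, let $n_\psi$ count the satisfying tuples whose entries all lie in the respective lists. For other constraints put $n_\psi:=0$. Give each variable with a nonempty list a random label from it, and label the rest arbitrarily. This satisfies $\psi$ with probability at least $n_\psi/R^{t-3}$, so
\[
\E_\psi n_\psi\le R^{t-3}\cdot R^{-(t-1)+1/t}\le1/R.
\]
For each counted tuple, the element $z+i$ lies in $U$ with probability at most $|U|/N$ over $z$. The remaining covered bundles thus form at most a $|U|/(NR)$ fraction. In total, $\cover(U)\le3|U|/(NR^{1-3/t})\le|U|/\beta$.
\end{proof}

\begin{lemma}\label{lem:amp}
In time $2^{\mathrm{polylog}(m)}$ one can construct from $\varphi$ an integer $h$, a number $y=\Theta(\log^2m)$, and a $(w,s)$-system $(V,\cK)$ with
\[
y\le w\le y^{t+4},\qquad s\le y,\qquad b:=\big\lceil\log_2(w|V||\cK|)\big\rceil\le y^4,
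\]
such that:
\begin{enumerate}
\item[(a)] If $\varphi$ is satisfiable, some $H$ of size $h$ has $\cover(H)\ge1-1/w$.
\item[(b)] If $\varphi$ is unsatisfiable, every $U$ has $\cover(U)\le|U|/(hy^{t-9})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(V_0,\cK_0)$ be the system of Lemma~\ref{lem:base}. Let $r=O(\log\log m)$ be the least integer with $y:=R^{r/t}\ge\log^2m$.

\emph{Taking a power.} Put $V:=V_0^r$. For $K_1,\dots,K_r\in\cK_0$, the corresponding \emph{product bundle} consists of the tests $e_1\times\dots\times e_r$ with $e_i\in K_i$. These are $(R+1)^r$ disjoint sets of size $s:=(t+1)^r\le y$. If $\varphi$ is satisfiable, the $r$th power of the set in Lemma~\ref{lem:base}(b) has size $h:=sN^r$ and covers at least a $y^{-2}$ fraction of product bundles.

If $\varphi$ is unsatisfiable, we claim that every $U$ covers at most a $|U|/\beta^r$ fraction. We use induction on $r$. For $v\in V_0$, let $U_v:=\{v'\in V_0^{r-1}:(v,v')\in U\}$. For an $(r-1)$-fold product bundle $K'$, let $A(K'):=\{v:U_v\text{ covers }K'\}$. If $U$ covers the product of $K_1$ and $K'$, then $A(K')$ covers $K_1$. Therefore
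\[
\cover(U)\le\frac{\E_{K'}|A(K')|}\beta=\frac1\beta\sum_v\cover(U_v)\le\frac{|U|}{\beta^r}.
\]

\emph{Restoring completeness.} Put $q:=\lceil y^3\rceil$. Let $\cK$ consist of all unions of $q$ product bundles with pairwise disjoint supports. Then $w=q(R+1)^r$ lies between $y^t$ and $y^{t+4}$. Also $b=O(qr\log m)\le y^4$, which bounds the construction time as well.

By Lemma~\ref{lem:base}(a), every product bundle has a test of its own, so a union determines its $q$ constituents. A uniform member of $\cK$ is thus the union of $q$ independent product bundles, conditioned on their supports being disjoint. This event has probability $1-O(q^2/N)\ge1/2$.

In the satisfiable case, the uncovered fraction is consequently at most $2(1-y^{-2})^q\le2\exp(-y)\le1/w$. In the unsatisfiable case, a union bound gives
\[
\cover(U)\le\frac{2q|U|}{\beta^r}=\frac{2qs\,|U|}{h\,y^{t-4}}\le\frac{|U|}{h\,y^{t-9}}.\qedhere
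\]
\end{proof}

\subsection{From covering to query strategies}

Take the system of Lemma~\ref{lem:amp}, and put $p:=2^{-b}$ and $\omega:=wsb\le y^{t+9}$. Let $\eps$ be either the constant in Theorem~\ref{thm:hard} or $1/(40C\omega)$. In both cases $|\cK|p^w\le2^{-(w-1)}\le10C\eps$. We can therefore choose a positive integer $M$ with
\[
10C\eps\ \le\ \mu:=M|\cK|p^w\ \le\ 20C\eps\ \le\ 1/10.
\]
The input consists of $M$ \emph{blocks}. Block $j$ has a symbol $x_{j,v}\in\zo^b$ for each $v\in V$, so $n=M|V|b$. A test $e$ \emph{passes} in block $j$ if $\bigoplus_{v\in e}x_{j,v}=0^b$. A pair $(j,K)\in[M]\times\cK$ \emph{fires} if every test of $K$ passes in block $j$, which has probability $p^w$. Let $X$ be the number of pairs that fire, so $\E X=\mu$. Define $f=1$ if $X\ge1$, and $f=-1$ otherwise.

Whether a pair fires depends on $\omega$ bits, and it does so for $2^\omega p^w$ of their settings. Hence $f$ is a DNF formula of width $\omega$ with $k=\mu2^\omega\le2^\omega$ terms, and it can be written down in time $2^{\mathrm{polylog}(m)}$. An input with $f=1$ has at most $\omega$ sensitive coordinates, so
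\begin{equation}\label{eq:inf}
\Inf(f)\le2\omega\mu\le40C\eps\,\omega.
\end{equation}

\begin{lemma}[Completeness]\label{lem:yes}
If $\varphi$ is satisfiable, then $\opt\le2Mhb$.
\end{lemma}

\begin{proof}
In each block, read the symbols indexed by $H$. If some test contained in $H$ passes, read the entire block. Output $1$ exactly when a pair is seen to fire. There are at most $w|\cK|$ tests, so a block is read entirely with probability at most $w|\cK|p\le1/|V|$. The expected cost per block is at most $hb+b$. An error requires that a pair not covered by $H$ fires, which has probability at most $\mu/w\le\eps$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:no}
If $\varphi$ is unsatisfiable, every $C\eps$-error strategy $\cS$ for $f$ has expected cost at least $Mhy^{t-9}/2$.
\end{lemma}

\begin{proof}
Define the \emph{planted distribution} by choosing $(j,K)$ uniformly, and then choosing a uniform input on which $(j,K)$ fires. Its density with respect to the uniform distribution is $X/\mu$.

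\emph{The strategy distinguishes planted from uniform inputs.} If $K'\ne K$, then $K'$ has a test $e\notin K$. The tests of $K$ are disjoint and have the same size as $e$, so the indicator vector of $e$ is not in their span over $\mathbb F_2$. Thus, conditioned on $(j,K)$ firing, $(j,K')$ fires with probability at most $p$. Different blocks are independent, so
\[
\E[X(X-1)]\le\mu(\mu+|\cK|p)\le\mu/5,\qquad\Pr[f=1]\ge\E\Big[X-\tbinom X2\Big]\ge0.9\mu.
\]
Since $C\eps\le\mu/10$, it follows that
\[
\Pr_{\rm planted}[\cS=1]\ge\frac{\Pr[f=1]-C\eps}\mu\ge0.8,\qquad\Pr_{\rm uniform}[\cS=1]\le\mu+C\eps\le0.11.
\]

\emph{Distinguishing requires covering.} Let $U_j$ be the set of $v$ such that $\cS$ queries at least one bit of $x_{j,v}$. Fix $(j,K)$ and the coins of $\cS$, and consider a leaf at which $U_j$ does not cover $K$. Each test of $K$ then contains an unread symbol, and these symbols are distinct. So $(j,K)$ fires with probability exactly $p^w$ conditioned on reaching this leaf. By Bayes' rule, conditioning on $(j,K)$ firing does not change the probability of the leaf.

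The two distributions on leaves therefore have total variation distance at most $\Pr_{\rm uniform}[U_j\text{ covers }K]$. Averaging over $(j,K)$ and the coins, and using Lemma~\ref{lem:amp}(b),
\[
\frac12\le\frac1M\sum_j\E_{\rm uniform}[\cover(U_j)]\le\frac{\sum_j\E_{\rm uniform}|U_j|}{Mhy^{t-9}}\le\frac{\Delta_c(\cS)}{Mhy^{t-9}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $t$ so that $(t+9)(1-\gamma)<t-13$. For the first two statements use the constant $\eps$. For the last use $\eps=1/(40C\omega)$, in which case $\Inf(f)\le1$ by \eqref{eq:inf}. By \eqref{eq:inf} and $\log_2k\le\omega$, each ratio in the theorem is $O(\omega^{1-\gamma})$ on our instances.

Suppose an algorithm achieves such a ratio with error $C\eps$. If $\varphi$ is satisfiable, Lemma~\ref{lem:yes} bounds its expected cost by
\[
O\big(Mhb\,\omega^{1-\gamma}\big)=O\big(Mh\,y^{4+(t+9)(1-\gamma)}\big)=o\big(Mhy^{t-9}\big).
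\]
If $\varphi$ is unsatisfiable, its expected cost is at least $Mhy^{t-9}/2$ by Lemma~\ref{lem:no}. Each run costs at most $n$, so $O(n^2)$ simulations on random inputs estimate the expected cost to within $1$ with probability at least $0.9$. This decides 3SAT in randomized time $2^{\mathrm{polylog}(m)}$, contrary to the assumption.
\end{proof}

\end{document}
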